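\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathbf H}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bO}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Blowup and global regularity for gCLM]{A short proof of blowup and global regularity for the hyper-convective generalized Constantin--Lax--Majda equation}
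\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Qin, and Song showed that the generalized Constantin--Lax--Majda equation on the line has stable compactly supported profiles for $a$ near $3/2$, which produce smooth-data blowup when $a<3/2$ and decay when $a>3/2$. We give a short proof of their theorem. A single one-sided energy inequality, obtained from four finite trigonometric sums, yields the existence, uniqueness, and stability of the profile. A first-moment identity determines the sign of its amplitude rate. No matrix bounds, Fredholm theory, or well-posedness theory in weighted spaces are needed. We also reprove their global regularity theorem for signed data, with two polynomial inequalities in place of the Mellin analysis.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the generalized Constantin--Lax--Majda (gCLM) equation on the real line,
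\begin{equation}\label{eq:model}
\omega_t+au\omega_x=u_x\omega,\qquad u_x=\Hi\omega,\qquad u(0,t)=0,
\end{equation}
with the Hilbert transform
\[
\Hi g(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{g(s)}{x-s}\dd s.
\]
It is a one-dimensional model for the competition between transport and vortex stretching in the three-dimensional Euler equations. The cases $a=0$ and $a=1$ go back to Constantin, Lax, and Majda \cite{CLM} and to De Gregorio \cite{DG}, and the full family to Okamoto, Sakajo, and Wunsch \cite{OSW}.

For $a\le1$, blowup on the line is well understood. It was proved from smooth data by Castro and C\'ordoba for $a<0$ \cite{CC}, by Elgindi and Jeong for small $|a|$ \cite{EJ}, and by Chen, Hou, and Huang for $a=1$ \cite{CHH}. Huang, Qin, Wang, and Wei found self-similar profiles for all $a\le1$ \cite{HQWW}, and Huang and Li recently realized them from $C_c^\infty$ data \cite{HL}. On the circle, the De Gregorio ground state is stable \cite{JSS,LLR}, and the dynamics near it change from blowup to decay as $a$ crosses $1$ \cite{Chen21}. Periodic global regularity results for signed data are proved in \cite{ChenReg,HQS2}.

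In the hyper-convective range $a>1$, Hou, Qin, and Song \cite{HQS} discovered a transition on the line at $a=3/2$. Our purpose is to give simpler proofs of their two theorems. The reference profile is
\[
\bO(y)=-y\sqrt{1-y^2}\,\mathbf 1_{\{|y|\le1\}}.
\]
Throughout, functions on $[-1,1]$ are extended by zero before $\Hi$ is applied, and a prime denotes $\partial_y$. Set
\[
\rho(y)=\frac{\sqrt{1-y^2}}{y^2},\qquad
\|\varphi\|_\rho^2=\frac2\pi\int_{-1}^1\rho\,\varphi^2\dd y,\qquad
\|f\|=\|f'\|_\rho .
\]
Let $\HH$ be the completion, in the norm $\|\cdot\|$, of the odd functions in $C_c^\infty(-1,1)$ with zero slope at the origin, and let $\langle\cdot,\cdot\rangle$ be its inner product. Let $\XX$ be the space of $f\in\HH$ with $y(1-y^2)f'\in\HH$, normed by $\|f\|_\XX=\|f\|+\|y(1-y^2)f'\|$. These norms are twice those of \cite{HQS}, which does not affect the statements. A stationary profile is a solution of
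\begin{equation}\label{eq:profile}
(c_ly+aU)\Omega'=(c_\omega+U')\Omega,\qquad U'=\Hi\Omega,\qquad U(0)=0,
\end{equation}
with the normalized rates
\begin{equation}\label{eq:rates}
c_l=-aU(1),\qquad c_\omega=c_l+(a-1)U'(0).
\end{equation}

\begin{theorem}[Profiles and dynamics near $a=3/2$; {\cite[Theorem 1.1]{HQS}}]\label{thm:main}
There exist positive constants $\delta_{\rm br},r_{\rm br},\eps_{\rm st},C_{\rm br}$ with the following properties whenever $|a-3/2|<\delta_{\rm br}$.
\begin{enumerate}
\item[(i)] \emph{The profile.} Exactly one $\bO_a\in\bO+\XX$ with $\|\bO_a-\bO\|_\XX<r_{\rm br}$ solves \eqref{eq:profile}--\eqref{eq:rates}. It is smooth in $(-1,1)$, has slope $-1$ at the origin, and solves \eqref{eq:profile} on $\R$ in the sense of distributions. The profile and its rates $\bar c_{l,a},\bar c_{\omega,a}$ satisfy
\[
\|\bO_a-\bO\|_\XX\le C_{\rm br}|a-3/2|,\qquad \bar c_{l,a}<0,\qquad
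\sgn\bar c_{\omega,a}=\sgn(a-3/2).
\]
\item[(ii)] \emph{Exact solutions.} For $a=3/2$ the profile is $\bO$, the rates are $\bar c_{l,a}=-1/4$ and $\bar c_{\omega,a}=0$, and $\bO(e^{-t/4}x)$ solves \eqref{eq:model}. For $a\ne3/2$, the function
\[
\omega(x,t)=\frac1{1+\bar c_{\omega,a}t}\,
\bO_a\bigl((1+\bar c_{\omega,a}t)^{\bar c_{l,a}/\bar c_{\omega,a}}x\bigr)
\]
solves \eqref{eq:model} as long as $1+\bar c_{\omega,a}t>0$. It blows up in finite time if $a<3/2$, and is global and decaying if $a>3/2$.
\item[(iii)] \emph{Smooth data.} There are odd $\omega_0\in C_c^\infty(-1,1)$ with
\begin{equation}\label{eq:basin}
\omega_0-\bO_a\in\XX,\qquad\|\omega_0-\bO_a\|<\eps_{\rm st}.
\end{equation}
For each of them, write the solution of \eqref{eq:model} as $\omega(x,t)=C_\omega\Omega(C_lx,\tau)$, with the scales in \eqref{eq:scales} below. Then $\Omega$ exists for all $\tau\ge0$, and
\begin{equation}\label{eq:stability}
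\|\Omega(\tau)-\bO_a\|\le e^{-\tau/12}\|\omega_0-\bO_a\|.
\end{equation}
If $a<3/2$, the lifespan $T$ is finite, and as $t\to T$ we have $(T-t)C_\omega\to1/|\bar c_{\omega,a}|$ and $\omega=C_\omega(\bO_a(C_lx)+o(1))$ uniformly in $x$. If $a>3/2$, the solution is global and smooth, and
\[
\lim_{t\to\infty}t\|\omega(t)\|_\infty=\|\bO_a\|_\infty/\bar c_{\omega,a}.
\]
\end{enumerate}
\end{theorem}

The rate stated in \cite{HQS} is $e^{-\tau/16}$. The second theorem does not require closeness to a profile.

\begin{definition}[Signed data]
The class $\mathbb G$ consists of zero and the odd $g\in C_c^\infty(\R)$ such that $g\le0$ on $(0,\infty)$ and $\Hi g(z)\le0$ at each zero $z$ of $g$ with $0<z<\max\supp g$.
\end{definition}

\begin{theorem}[Global regularity; {\cite[Theorem 1.3]{HQS}}]\label{thm:global}
Let $\omega_0\in\mathbb G$. If $a\ge2$, or if $a\ge1$ and $\omega_{0x}(0)=0$, then the solution of \eqref{eq:model} is smooth for all $t\ge0$.
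\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{HQS} has three substantial parts. It bounds the rows of an infinite matrix, fourteen of them individually. It inverts the linearized operator on a maximal domain in order to apply the implicit function theorem. It then develops a well-posedness theory in $\XX$, with higher-order energy estimates. All three are avoided here. We evaluate the linearized energy directly, and find that two of its four nonlocal terms need no estimate: one is zero and one is nonpositive. The resulting inequality for the difference of two states produces the profile through Brouwer's theorem. The same inequality gives uniqueness and, applied to the classical solution, stability. We do not recover certain by-products of \cite{HQS} that lie outside the two theorems, such as the coercivity constant $3/16$, analyticity in $a$, and the flow for nonsmooth data in $\XX$.

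Several ingredients come from earlier work. The profile $\bO$, the normalization, and the spaces are those of \cite{HQS}. The weighted norm, its orthonormal basis, and the cancellation of the leading nonlocal term originate with Lei, Liu, and Ren \cite{LLR}. Energy estimates for rescaled gCLM equations were developed in \cite{CHH,Chen21}, and integral identities for the rates appear in \cite{HQWW}. The Galerkin--Brouwer method is classical \cite[\S9.1]{Evans}. For Theorem~\ref{thm:global} we keep the strategy of \cite{HQS}, including its product of moments and its Lagrangian barrier; related moments occur in \cite{ChenReg}. What changes is that a pointwise kernel inequality replaces the Mellin positivity argument and the limiting argument at $a=2$. The positivity of the Lagrangian force is due to Bauer, Kolev, and Preston \cite{BKP}, and we prove it by the computation of Silvestre and Vicol \cite[\S3]{SV}.

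Section~\ref{sec:spaces} introduces the rescaled equation and the basic bounds. Section~\ref{sec:profile} proves the one-sided inequality and constructs the profile. Section~\ref{sec:stability} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:global} proves Theorem~\ref{thm:global}.

\section{Rescaling and weighted spaces}\label{sec:spaces}

In this section we write the rescaled equation in terms of a bilinear map and bound that map in $\HH$. We use the following classical facts \cite{King}. The operator $\Hi$ is a skew-adjoint isometry of $L^2(\R)$, is bounded on $L^p(\R)$ for $1<p<\infty$, and commutes with differentiation. It satisfies $2\Hi(g\Hi g)=(\Hi g)^2-g^2$. With $y=\sin\theta$, $|\theta|\le\pi/2$, its action on Chebyshev polynomials reads
\begin{equation}\label{eq:cheb}
\Hi(\sin2k\theta)=-\cos2k\theta\qquad\text{on }(-1,1),\quad k\ge1.
\end{equation}
Finally, if $g,yg\in L^2$ and $\int g=0$, then $\Hi(yg)=y\Hi g$, so skew-adjointness gives
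\begin{equation}\label{eq:skew}
\int_\R g\,\Hi(yg)\dd y=\int_\R yg\,\Hi g\dd y=0.
\end{equation}

Let $\omega$ be a smooth odd solution with $\supp\omega_0\subset(-1,1)$ and $\omega_{0x}(0)=-1$. Differentiating \eqref{eq:model} at the origin gives
\begin{equation}\label{eq:slope}
\partial_t\omega_x(0,t)=(1-a)u_x(0,t)\,\omega_x(0,t),
\end{equation}
so the slope stays negative. Let $R(t)$ solve $\dot R=au(R,t)$ with $R(0)=1$, and put
\begin{equation}\label{eq:scales}
C_l=\frac1R,\qquad C_\omega=-R\,\omega_x(0,t),\qquad
\tau=\int_0^tC_\omega\dd t,\qquad \omega(x,t)=C_\omega\Omega(C_lx,\tau).
\end{equation}
Then $\Omega(\tau)$ is smooth, odd, and supported in $(-1,1)$, with $\Omega'(0)=-1$. If $c_l,c_\omega$ are defined from $\Omega(\tau)$ by \eqref{eq:rates}, we have
\begin{equation}\label{eq:scale-ode}
\partial_\tau\log C_l=c_l,\qquad \partial_\tau\log C_\omega=-c_\omega,\qquad
\Omega_\tau=-(c_ly+aU)\Omega'+(c_\omega+U')\Omega.
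\end{equation}
For odd $g$, define
\[
U_g=\int_0^y\Hi g,\qquad V_g=U_g-U_g(1)y,\qquad
\cN_a(g,k)=-aV_gk'+\bigl(V_g'+(a-1)V_g'(0)\bigr)k.
\]
The last equation in \eqref{eq:scale-ode} becomes $\Omega_\tau=\cG_a(\Omega):=\cN_a(\Omega,\Omega)$, and \eqref{eq:profile}--\eqref{eq:rates} becomes $\cG_a(\Omega)=0$. We will mostly use the derivative
\begin{equation}\label{eq:dN}
\cN_a(g,k)'=-aV_gk''+(1-a)\bigl(V_g'-V_g'(0)\bigr)k'+V_g''k.
\end{equation}
Since $\bO=-\frac12\sin2\theta$, the reference quantities on $(-1,1)$ are
\begin{equation}\label{eq:reference}
U_{\bO}=\frac y2-\frac{y^3}3,\qquad V_{\bO}=\frac{y(1-y^2)}3,\qquad
\bO'=\frac{2y^2-1}{\sqrt{1-y^2}},\qquad \bO''=\frac{y(3-2y^2)}{(1-y^2)^{3/2}}.
\end{equation}
Writing $\eps=a-3/2$, we obtain the residual
\begin{equation}\label{eq:residual}
\cG_a(\bO)=-\tfrac23\eps\,y^3\sqrt{1-y^2}.
\end{equation}

We next describe the spaces. Because $1/\rho$ is integrable, $L^2(\rho\dd y)\subset L^1$. Hence $\HH$ consists of all odd absolutely continuous $f$ with $f(\pm1)=0$ and $\|f\|<\infty$. Indeed, one approximates $f'$ by functions in $C_c^\infty(0,1)$ and restores $\int_0^1f'=0$ with a small multiple of a fixed bump. An element $f\in\HH$ lies in $\XX$ exactly when $\|y(1-y^2)f''\|_\rho<\infty$. In that case $y(1-y^2)f'$ has limits at $0$ and $\pm1$, and they vanish because $f'$ is integrable. Thus $\|f\|_\XX$ is equivalent to $\|f\|+\|y(1-y^2)f''\|_\rho$.

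Each of the families $\{\sin2k\theta\}_{k\ge1}$, $\{\cos2k\theta\}_{k\ge1}$, $\{\sin(2j+1)\theta\}_{j\ge0}$, $\{\cos(2j+1)\theta\}_{j\ge0}$ is orthonormal for $\frac2\pi\dd\theta$ on $(-\pi/2,\pi/2)$. The map $f\mapsto f_\theta/\sin\theta$ is an isometry from $\HH$ onto the odd functions orthogonal to $\sin\theta$. Therefore the functions
\[
e_j=\frac{\sin2j\theta}{4j}-\frac{\sin(2j+2)\theta}{4(j+1)},\qquad
(e_j)_\theta=\sin\theta\,\sin(2j+1)\theta,\qquad j\ge1,
\]
form an orthonormal basis of $\HH$. Each is a polynomial multiple of $e_1=y^3\sqrt{1-y^2}$ and belongs to $\XX$. The two expansions of $f\in\HH$ are related by
\begin{equation}\label{eq:coeff}
f=\sum_{j\ge1}b_je_j=\sum_{k\ge1}f_k\sin2k\theta,\qquad
f_k=\frac{b_k-b_{k-1}}{4k},\qquad b_0=0.
\end{equation}

Set $[g]=\|g\|$ for $g\in\HH$, and $[\bO]=1$. In this section and the next, $C$ denotes absolute constants, and $1\le a\le2$.

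\begin{lemma}[Velocity bounds]\label{lem:velocity}
For $f\in\HH$ and $g\in\HH\cup\{\bO\}$, we have $|f|\le C\|f\||y|^{3/2}$ and $\|V_g''\|_\rho\le C[g]$. Moreover, on $[-1,1]$,
\[
|U_g'|+|V_g'|\le C[g],\qquad |V_g'-V_g'(0)|\le C[g]|y|^{3/2},\qquad
|V_g|\le C[g]|y|(1-y^2).
\]
\end{lemma}

\begin{proof}
The bound for $f$ follows from Cauchy--Schwarz and $\int_0^y\rho^{-1}\le Cy^3$. For $g=\bO$, use \eqref{eq:reference}. By \eqref{eq:cheb},
\begin{equation}\label{eq:He}
(\Hi e_j)_\theta=-\sin\theta\,\cos(2j+1)\theta .
\end{equation}
Thus $\|V_g''\|_\rho=\|(\Hi g)'\|_\rho=\|g\|$ for finite sums of the $e_j$, and then for all $g\in\HH$ by density and the $L^2$ continuity of $\Hi$. Cauchy--Schwarz now bounds $V_g'-V_g'(0)=\Hi g-\Hi g(0)$. Together with $\|\Hi g\|_2\le C\|g\|$, this bounds $U_g'$ and $V_g'$. The last estimate follows because $V_g$ vanishes at $0$ and $\pm1$.
\end{proof}

\begin{lemma}[Bilinear bounds]\label{lem:bilinear}
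For $g\in\HH\cup\{\bO\}$ and $f\in\XX$, the functions $\cN_a(g,f)$ and $\cN_a(g,\bO)$ belong to $\HH$, and
\[
\|\cN_a(g,f)\|\le C[g]\|f\|_\XX,\qquad \|\cN_a(g,\bO)\|\le C[g],\qquad
|\langle\cN_a(g,f),f\rangle|\le C[g]\|f\|^2 .
\]
The last quadratic form in $f$ extends continuously to $\HH$. The same bounds hold for $\partial_a\cN_a=\cN_2-\cN_1$.
\end{lemma}

\begin{proof}
Let $k=f$ or $k=\bO$, and write $V=V_g$. In both cases $k$ is bounded, the functions $k$ and $y(1-y^2)k'$ vanish at $0,\pm1$, and $y(1-y^2)k''$ and $|y|^{3/2}k'$ lie in $L^2(\rho\dd y)$. Lemma~\ref{lem:velocity} and \eqref{eq:dN} give the first two bounds. Integration by parts gives
\begin{equation}\label{eq:ibp}
\langle\cN_a(g,f),f\rangle=\frac2\pi\int_{-1}^1
\Bigl[\Bigl(\frac a2\frac{(\rho V)'}\rho+(1-a)(V'-V'(0))\Bigr)f'^2+V''ff'\Bigr]\rho\dd y.
\end{equation}
There are no boundary terms: $\rho Vf'^2$ has an integrable derivative on $(0,1)$, and its limits at $0$ and $1$ vanish because its quotient by $y(1-y^2)$ is integrable. Since $|\rho'/\rho|\le C/(|y|(1-y^2))$, Lemma~\ref{lem:velocity} shows that \eqref{eq:ibp} is a bounded quadratic form on $\HH$, of norm at most $C[g]$.
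\end{proof}

\section{The one-sided inequality and the profile branch}\label{sec:profile}

This section proves Theorem~\ref{thm:main}(i). We begin with the linearization at $a=3/2$,
\[
\cL f=\cN_{3/2}(\bO,f)+\cN_{3/2}(f,\bO).
\]

\begin{proposition}[Linear dissipation]\label{prop:linear}
For $f\in\XX$, we have $\langle\cL f,f\rangle\le-\frac1{10}\|f\|^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bilinear} the form is continuous in $\HH$, so we may assume that the sums in \eqref{eq:coeff} are finite. Put $h=\Hi f=-\sum f_k\cos2k\theta$ and $V=V_f$. From \eqref{eq:reference},
\[
\frac{(\rho V_{\bO})'}\rho=-\frac{1+2y^2}3,\qquad
\rho\bO'=2-\frac1{y^2},\qquad \rho\bO''=\frac3y+\frac y{1-y^2}.
\]
For $g=\bO$ and $a=3/2$, the coefficient of $f'^2$ in \eqref{eq:ibp} is therefore exactly $-1/4$. Using \eqref{eq:dN} for $\cN_{3/2}(f,\bO)$, we find
\[
\langle\cL f,f\rangle=-\tfrac14\|f\|^2+I_1+I_2+I_3+I_4,
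\]
where
\begin{align*}
I_1&=-\frac2\pi\int_{-1}^1\frac{1-y^2}y\,h'f'\dd y,&
I_2&=-\frac2\pi\int_{-1}^1\Bigl[2y\rho f+\Bigl(1-\frac1{2y^2}\Bigr)(h-h(0))\Bigr]f'\dd y,\\
I_3&=-\frac92\cdot\frac2\pi\int_{-1}^1\frac Vy\,f'\dd y,&
I_4&=-\frac32\cdot\frac2\pi\int_{-1}^1\frac{yV}{1-y^2}\,f'\dd y.
\end{align*}
We evaluate these in the variable $\theta$, using $f_\theta=\sum2kf_k\cos2k\theta=\sin\theta\sum b_j\sin(2j+1)\theta$.

\emph{The term $I_1$.} By \eqref{eq:He},
\[
I_1=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\sin2\theta\;
\operatorname{Im}\Bigl(\sum_{j\ge1}b_je^{\mathrm i(2j+1)\theta}\Bigr)^2\dd\theta=0,
\]
because the square contains only even frequencies that are at least $6$.

\emph{The term $I_2$.} Let $q_j=2\sum_{k>j}f_k$ for $j\ge0$, so that $2f_k=q_{k-1}-q_k$. The product formulas give
\[
f=\sin\theta\sum_{j\ge0}q_j\cos(2j+1)\theta,\qquad
h-h(0)=\sin\theta\sum_{j\ge0}q_j\sin(2j+1)\theta .
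\]
Also $\int2y\rho ff'\dd y=\int\cot\theta\,(f^2)_\theta\dd\theta=\int(f/\sin\theta)^2\dd\theta$. Hence
\[
I_2=-\sum q_j^2+\sum2kf_k^2+\frac12\sum b_jq_j .
\]
We have $b_j=4\sum_{k\le j}kf_k=2\sum_{i<j}q_i-2jq_j$ and $\sum q_j=f_\theta(0)=0$. Consequently $\sum b_jq_j=-\sum(2j+1)q_j^2$, and $I_2=\sum2kf_k^2-\sum(j+\frac32)q_j^2$. Since $f_k^2\le(q_{k-1}^2+q_k^2)/2$, we have $\sum(k+1)f_k^2\le\sum(j+\frac32)q_j^2$. Using $4(k-1)\le k^2$, we conclude that
\[
I_2\le\sum_{k\ge2}(k-1)f_k^2\le\frac1{64}\sum_{k\ge2}(b_k-b_{k-1})^2
\le\frac1{32}b_1^2+\frac1{16}\sum_{j\ge2}b_j^2 .
\]

\emph{The term $I_3$.} Since $\int f'\dd y=0$, we may replace $V$ by
\[
U_f=\int_0^\theta h\cos\theta\dd\theta
=-\frac12\sum_{k\ge1}f_k\Bigl(\frac{\sin(2k+1)\theta}{2k+1}+\frac{\sin(2k-1)\theta}{2k-1}\Bigr).
\]
This gives
\[
I_3=\frac9{16}\sum_{k\ge1}\frac{b_k-b_{k-1}}k\Bigl(\frac{b_k}{2k+1}+\frac{b_{k-1}}{2k-1}\Bigr)
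=\frac9{16}\Bigl(\frac{b_1^2}3+\sum_{k\ge2}\frac{2(b_k^2-b_{k-1}^2)-(b_k-b_{k-1})^2/k}{4k^2-1}\Bigr).
\]
Discarding the terms $-(b_k-b_{k-1})^2/k$ and summing by parts, we obtain
\[
I_3\le\frac9{16}\Bigl(\frac{b_1^2}5+\sum_{j\ge2}\frac{8b_j^2}{(2j-1)(2j+1)(2j+3)}\Bigr)
\le\frac9{80}b_1^2+\frac3{70}\sum_{j\ge2}b_j^2 .
\]

\emph{The term $I_4$.} The function $V$ is an odd polynomial in $y$ that vanishes at $\pm1$. So $V=(1-y^2)Z$ with a finite sum $Z=\sum_{j\ge0}z_j\sin(2j+1)\theta$. Comparing the coefficients of $\cos2k\theta$ in $h-U_f(1)=V'=\cos\theta\,Z_\theta-2\sin\theta\,Z$ gives
\[
f_k=-k(z_k+z_{k-1})+\tfrac12(z_k-z_{k-1}),\qquad k\ge1.
\]
The coefficient of $\cos2k\theta$ in $Z\sin\theta$ is $(z_k-z_{k-1})/2$. Therefore
\[
-\frac23I_4=\sum_{k\ge1}kf_k(z_k-z_{k-1})
=\sum_{j\ge0}(2j+1)z_j^2+\frac12\sum_{k\ge1}k(z_k-z_{k-1})^2\ge0 .
\]

Both $\frac1{32}+\frac9{80}$ and $\frac1{16}+\frac3{70}$ are less than $\frac3{20}$, and $-\frac14+\frac3{20}=-\frac1{10}$.
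\end{proof}

The nonlinear version of this estimate is the inequality on which the rest of the proof depends. Only one of its two states has to be small in $\XX$.

\begin{proposition}[One-sided inequality]\label{prop:mono}
There is $r\in(0,1/2)$ such that, if $g_1,g_2\in\XX$ and $|\eps|,\|g_1\|,\|g_2\|_\XX\le r$, then
\begin{equation}\label{eq:mono}
\bigl\langle\cG_a(\bO+g_1)-\cG_a(\bO+g_2),\,g_1-g_2\bigr\rangle\le-\tfrac1{12}\|g_1-g_2\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
With $f=g_1-g_2$, bilinearity gives
\[
\cG_a(\bO+g_1)-\cG_a(\bO+g_2)
=\cL f+\eps\bigl(\partial_a\cN_a(\bO,f)+\partial_a\cN_a(f,\bO)\bigr)+\cN_a(g_1,f)+\cN_a(f,g_2).
\]
By Proposition~\ref{prop:linear} and Lemma~\ref{lem:bilinear}, the left side of \eqref{eq:mono} is at most
$\bigl(-\frac1{10}+C(|\eps|+\|g_1\|+\|g_2\|_\XX)\bigr)\|f\|^2$.
\end{proof}

\subsection{Construction of the profile}

We use the following consequence of Brouwer's theorem \cite[\S9.1]{Evans}. If $\Phi:\R^n\to\R^n$ is continuous and $\Phi(\xi)\cdot\xi\le0$ on the boundary of a ball centered at the origin, then $\Phi$ has a zero in the closed ball.

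\begin{proposition}[Existence and regularity]\label{prop:exist}
For small $|\eps|$, there is $f\in\XX$ with
\[
\cG_a(\bO+f)=0,\qquad \|f\|\le8|\eps|,\qquad\|f\|_\XX\le C_{\rm br}|\eps|.
\]
The function $\Omega=\bO+f$ is smooth in $(-1,1)$ and negative in $(0,1)$, and $\Omega'(0)=-1$.
\end{proposition}

\begin{proof}
For $\eps=0$ take $f=0$. Otherwise let $E_n$ be the span of $e_1,\dots,e_n$. For $g\in E_n$ with $\|g\|=8|\eps|\le r$, inequality \eqref{eq:mono} with $g_2=0$ and the residual \eqref{eq:residual} give
\[
\langle\cG_a(\bO+g),g\rangle\le-\tfrac1{12}\|g\|^2+\tfrac23|\eps|\|g\|=0 .
\]
So there is $g_n\in E_n$ with $\|g_n\|\le8|\eps|$ such that $\cG_a(\bO+g_n)$ is orthogonal to $E_n$. By \eqref{eq:coeff}, its first $n$ sine coefficients vanish. Since $\sin2k\theta/\cos\theta$ is an odd polynomial in $y$ of degree $2k-1$, this means that
\[
\int_{-1}^1\cG_a(\bO+g_n)\,P\dd y=0\qquad\text{for every odd polynomial $P$ of degree less than }2n.
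\]
Along a subsequence, $g_n\rightharpoonup f$ in $\HH$, with $\|f\|\le8|\eps|$. Then $g_n'\rightharpoonup f'$ in $L^1$. The functions $g_n$ and $V_{g_n}'$ converge uniformly to $f$ and $V_f'$, because their values are continuous functionals on $\HH$ and their derivatives are bounded in $L^2(\rho\dd y)$. In the limit, the odd integrable function $\cG_a(\bO+f)$ is orthogonal to all odd polynomials, and so it vanishes almost everywhere.

Put $V=V_\Omega$. By \eqref{eq:reference} and Lemma~\ref{lem:velocity}, for small $|\eps|$ we have
\begin{equation}\label{eq:outgoing}
\frac V{y(1-y^2)}\ge\frac16 .
\end{equation}
The equation can therefore be written as
\[
y\Omega'=M\Omega,\qquad M=\frac{V'+(a-1)V'(0)}{aV/y},\qquad M=1+O(|y|^{3/2}).
\]
Since $\Omega/y\to-1$ at the origin, it follows that
\[
\frac\Omega y=-\exp\int_0^y\frac{M(s)-1}s\dd s,\qquad \Omega'=M\,\frac\Omega y .
\]
Suppose that $\Omega\in H^k_{\rm loc}(-1,1)$, as is true for $k=1$. Then $V'\in H^k_{\rm loc}$, because the kernel of $\Hi$ is smooth off the diagonal. By Minkowski's inequality, the average $\varphi\mapsto\int_0^1\varphi(sy)\dd s$ preserves $H^j_{\rm loc}(-1,1)$ for every $j\ge0$. Applied to $V'$, it gives $V/y\in H^k_{\rm loc}$, and hence $M\in H^k_{\rm loc}$. Applied to $M'$, it gives $(M-1)/y\in H^{k-1}_{\rm loc}$. The last display now puts $\Omega/y$, and then $\Omega'$, in $H^k_{\rm loc}$. By induction $\Omega$ is smooth. Its sign and slope are evident from the same display.

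Finally, differentiate $0=\cG_a(\bO)+\cN_a(f,\bO)+\cN_a(\Omega,f)$ to obtain
\[
aVf''=\cG_a(\bO)'+\cN_a(f,\bO)'+(1-a)(V'-V'(0))f'+V''f .
\]
By Lemmas~\ref{lem:velocity} and~\ref{lem:bilinear}, the norm $\|\cdot\|_\rho$ of the right side is at most $C|\eps|$. In view of \eqref{eq:outgoing}, we have $f\in\XX$ and $\|f\|_\XX\le C_{\rm br}|\eps|$.
\end{proof}

Set $\bO_a=\Omega$ and $r_{\rm br}=r$, and require that $\delta_{\rm br}\le r$ and $C_{\rm br}\delta_{\rm br}\le r/2$. Uniqueness in the ball of radius $r_{\rm br}$ follows at once from \eqref{eq:mono}. The zero extension of $\bO_a$ is absolutely continuous on $\R$ and satisfies \eqref{eq:profile} almost everywhere, with both sides integrable. It is thus a distributional solution. Lemma~\ref{lem:velocity} gives $\bar c_{l,a}=-\frac14+O(|\eps|)<0$.

\subsection{The sign of the amplitude rate}

It remains to determine the sign of $c_\omega=\bar c_{\omega,a}$. Multiply \eqref{eq:profile} by $y$ and integrate by parts. Since $\int y\Omega\,U'=0$ by \eqref{eq:skew}, we obtain $(c_\omega+2c_l)\int y\Omega=-a\int U\Omega$. Eliminating $c_l$ with \eqref{eq:rates} gives the exact identity
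\begin{equation}\label{eq:rate-identity}
3c_\omega=2(a-1)U'(0)-a\,\frac{\int U\Omega\dd y}{\int y\Omega\dd y}.
\end{equation}
Expand $f=\Omega-\bO$ as in \eqref{eq:coeff}. Then $U'(0)=\frac12-\sum f_k$. Since $y\dd y=\frac12\sin2\theta\dd\theta$ and $y^3\dd y=e_1\dd\theta$, we have
\[
\int y\Omega\dd y=-\frac\pi8(1-2f_1),\qquad
\int U_{\bO}\,\bO\dd y=-\frac\pi{24},\qquad
\int U_{\bO}\,f\dd y=\frac\pi{48}(4f_1+f_2).
\]
For odd $g$, the velocity $U_g$ is the convolution of $g$ with $\pi^{-1}\log|y|$, so the pairing $\int U_gk$ is symmetric. Hence $\int U\Omega=-\frac\pi{24}(1-4f_1-f_2)+O(\eps^2)$, and the quotient in \eqref{eq:rate-identity} equals $\frac13(1-2f_1-f_2)+O(\eps^2)$. The coefficient $f_1$ cancels from \eqref{eq:rate-identity}, leaving
\[
3c_\omega=\frac23\eps-S+O(\eps^2),\qquad
S=\frac{f_2}2+\sum_{k\ge3}f_k=\frac14\Bigl(-\frac{b_1}4-\frac{b_2}{12}+\sum_{j\ge3}\frac{b_j}{j(j+1)}\Bigr).
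\]
We have $\sum_{j\ge3}(j(j+1))^{-2}\le\frac1{12}\cdot\frac13$. Cauchy--Schwarz and $\|f\|\le8|\eps|$ give
\[
|S|\le\frac14\Bigl(\frac1{16}+\frac1{144}+\frac1{36}\Bigr)^{1/2}8|\eps|=\frac{\sqrt{14}}6|\eps| .
\]
Since $\sqrt{14}<4$, the rate $c_\omega$ has the sign of $\eps$ once $\delta_{\rm br}$ is small enough. This proves Theorem~\ref{thm:main}(i).

\section{Stability and return to physical variables}\label{sec:stability}

We now apply \eqref{eq:mono} to classical solutions. The only further input is the usual local theory, with a continuation criterion that will serve both theorems. By a smooth solution we mean an odd $C^\infty$ solution whose support is bounded on compact time intervals.

\begin{lemma}[Local existence and continuation]\label{lem:local}
Let $a>0$, and let $\omega_0\in C_c^\infty(\R)$ be odd. Then \eqref{eq:model} has a unique maximal smooth solution on an interval $[0,T)$. If $T<\infty$, then $u_x$ is not bounded above on $\{(x,t):t<T,\ x\in\supp\omega(t)\}$.
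\end{lemma}

\begin{proof}
Given a smooth odd compactly supported $w(x,t)$, solve $\omega_t+aU_w\omega_x=(\Hi w)\omega$ with data $\omega_0$ by characteristics. After $k\ge1$ differentiations and one integration by parts, the energy estimate involves only the products $\partial^i\Hi w\,\partial^j\omega$ with $i+j=k$. If $i=0$ or $j=0$, we use $H^1\subset L^\infty$. Otherwise we bound the $L^2$ norm of the product by $C\|w\|_{H^{i+1}}\|\omega\|_{H^j}$ and interpolate between $H^1$ and $H^k$. This yields
\[
\frac{\mathrm d}{\mathrm dt}\|\omega\|_{H^k}\le C_{a,k}\bigl(\|w\|_{H^1}\|\omega\|_{H^k}+\|w\|_{H^k}\|\omega\|_{H^1}\bigr).
\]
The iterates of $w\mapsto\omega$, starting from $\omega_0$, are therefore bounded in every $H^k$ on a time interval that depends only on $a$ and $\|\omega_0\|_{H^1}$. Their supports are uniformly bounded, since $|U_w|\le C|x|\|w\|_{H^1}$. For two such pairs $(w,\omega)$ and $(\tilde w,\tilde\omega)$, the bound $|U_{w-\tilde w}|\le|x|^{1/2}\|w-\tilde w\|_2$ gives
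\[
\frac{\mathrm d}{\mathrm dt}\|\omega-\tilde\omega\|_2\le C\bigl(\|\omega-\tilde\omega\|_2+\|w-\tilde w\|_2\bigr).
\]
So the iterates converge in $L^2$, and hence in every $H^k$, to a smooth solution. The same inequality gives uniqueness. The solution continues as long as its $H^1$ norm is bounded.

Suppose that $T<\infty$ and that $u_x$ is bounded above on the support. Integration along characteristics bounds $\|\omega\|_\infty$. For $1<p<\infty$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int|\omega|^p&=(a+p)\int u_x|\omega|^p,\\
\frac{\mathrm d}{\mathrm dt}\int|\omega_x|^p&=(a+p-ap)\int u_x|\omega_x|^p+p\int\omega\,(\Hi\omega_x)\,|\omega_x|^{p-2}\omega_x .
\end{align*}
Choose $p>1$ with $a+p-ap\ge0$. The $L^p$ boundedness of $\Hi$ and Gronwall's inequality bound $\|\omega\|_{W^{1,p}}$, and therefore $\|u_x\|_\infty$. The same identities with $p=2$ then bound $\|\omega\|_{H^1}$, which contradicts maximality.
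\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By \eqref{eq:profile}, the function $A(t)\bO_a(B(t)x)$ solves \eqref{eq:model} when $\dot A=-\bar c_{\omega,a}A^2$ and $\dot B=\bar c_{l,a}AB$. Solving these equations with $A(0)=B(0)=1$, and using \eqref{eq:reference} at $a=3/2$, proves (ii).

For (iii), take $\eps_{\rm st}=r/2$. If $\chi\in C_c^\infty(-1,1)$ is odd with $\chi'(0)=-1$, then $\chi-\bO\in\XX$ by \eqref{eq:reference}, and so $\chi-\bO_a\in\XX$. Fix one such $\chi$. By the definition of $\HH$, some odd $\varphi\in C_c^\infty(-1,1)$ with $\varphi'(0)=0$ satisfies $\|\chi+\varphi-\bO_a\|<\eps_{\rm st}$. Thus $\chi+\varphi$ obeys \eqref{eq:basin}.

Now let $\omega_0$ be any datum as in (iii). Then $\omega_{0x}(0)=-1$, so the rescaling \eqref{eq:scales} is defined on an interval $[0,\tau_*)$ corresponding to $[0,T)$. The difference $f=\Omega-\bO_a$ takes values in $\XX$. It is $C^1$ in $\tau$ with values in $\HH$, because $\Omega$ is smooth and odd with constant slope at the origin. As long as $\|f\|\le r/2$, we have $\|\Omega-\bO\|\le r$, and \eqref{eq:mono} gives
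\[
\frac12\frac{\mathrm d}{\mathrm d\tau}\|f\|^2=\langle\cG_a(\Omega)-\cG_a(\bO_a),f\rangle\le-\frac1{12}\|f\|^2 .
\]
By continuity, \eqref{eq:stability} holds on all of $[0,\tau_*)$.

By Lemma~\ref{lem:velocity}, the rate $c_\omega$ is bounded, and so is $U'$ on $[-1,1]$. If $\tau_*$ were finite, \eqref{eq:scale-ode} would bound $C_\omega$ and $1/C_\omega$. Then $T=\int_0^{\tau_*}C_\omega^{-1}\dd\tau$ would be finite and $u_x=C_\omega U'$ would be bounded on the support, contrary to Lemma~\ref{lem:local}. Hence $\tau_*=\infty$. Lemma~\ref{lem:velocity} also shows that $\Omega\to\bO_a$ uniformly, and that $(c_l,c_\omega)\to(\bar c_{l,a},\bar c_{\omega,a})$ exponentially fast.

In physical time, \eqref{eq:scale-ode} reads
\begin{equation}\label{eq:amplitude}
\frac{\mathrm d}{\mathrm dt}\frac1{C_\omega}=c_\omega .
\end{equation}
If $a<3/2$, then $1/C_\omega$ decays exponentially in $\tau$, so $T<\infty$. Integrating \eqref{eq:amplitude} over $(t,T)$ gives $(T-t)C_\omega\to1/|\bar c_{\omega,a}|$. If $a>3/2$, then $1/C_\omega\to\infty$, so $T=\infty$. Integrating over $(0,t)$ gives $tC_\omega\to1/\bar c_{\omega,a}$. The remaining assertions follow from $\omega=C_\omega\Omega(C_lx,\tau)$ and the uniform convergence of $\Omega$.
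\end{proof}

\section{Global regularity for signed data}\label{sec:global}

We prove Theorem~\ref{thm:global} by bounding $u_x$ from above, first at the origin and then along the other characteristics. We may assume that $\omega_0\ne0$. The function $v=-\omega$ remains nonnegative for $x>0$, and oddness gives
\begin{equation}\label{eq:half}
u(x)=\frac1\pi\int_0^\infty v(y)\log\Bigl|\frac{x+y}{x-y}\Bigr|\dd y,\qquad
u_x(x)=\frac2\pi\,\mathrm{p.v.}\int_0^\infty\frac{y\,v(y)}{y^2-x^2}\dd y .
\end{equation}

\subsection{The strain at the origin}

Put $n=2$ in the case $a\ge2$, and $n=4$ in the case $a\ge1$, $\omega_{0x}(0)=0$. By oddness and \eqref{eq:slope}, we have $v=O(x^{n-1})$, locally uniformly in time. So the moments
\[
Q_\lambda=\int_0^\infty v\,x^{-\lambda}\dd x,\qquad0\le\lambda<n,
\]
are finite and positive, and $u_x(0,t)=\frac2\pi Q_1$. Their evolution will be controlled by an elementary inequality.

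\begin{lemma}[Kernel inequality]\label{lem:kernel}
In each of the two cases there is $\lambda\in(1,n)$ such that, for $0<s<1$,
\begin{equation}\label{eq:kernel}
\frac{a\lambda}{a+1}(1+s^{\lambda+1})\frac{\artanh s}s\ge\frac{1-s^{\lambda+1}}{1-s^2}+\frac{\lambda-1}4(1+s^{\lambda-1}).
\end{equation}
\end{lemma}

\begin{proof}
Replace $(1+s^{\lambda+1})s^{-1}\artanh s$ by its lower bound $1+s^2/3+s^{\lambda+1}$, and let $D(a,\lambda,s)$ be the left side minus the right side. This function increases with $a$ and extends continuously to $a>0$, $\lambda>1$, $0\le s\le1$. By compactness, it suffices to show that $D(2,2,\cdot)$ and $D(1,4,\cdot)$ are strictly positive on $[0,1]$, and then to take $\lambda$ slightly below $n$. Expansion gives
\begin{align*}
36(1+s)D(2,2,s)&=3-6s-29s^2+64s^3+48s^4\\
&=3(1-3s)^2(1+4s)+4s^2(4-11s+12s^2),\\
12(1+s)D(1,4,s)&=3+3s-4s^2-13s^3-21s^4+24s^5+24s^6\\
&=3(1-2s^2)^2(1+s+2s^2)+s^2\bigl((1-2s)^2(1+3s)+1-s^2\bigr).
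\end{align*}
In each decomposition the first term is nonnegative and equals $3$ at $s=0$, while the second is positive on $(0,1]$.
\end{proof}

\begin{proposition}[Origin bound]\label{prop:origin}
The strain $u_x(0,t)$ is bounded on $[0,T)$.
\end{proposition}

\begin{proof}
For $0\le\lambda<n$, integration by parts in \eqref{eq:model} gives
\[
\dot Q_\lambda=(a+1)\int_0^\infty u_xv\,x^{-\lambda}\dd x-a\lambda\int_0^\infty uv\,x^{-\lambda-1}\dd x,
\]
since $uvx^{-\lambda}=O(x^{n-\lambda})$ at the origin. Insert \eqref{eq:half} and symmetrize in $x$ and $y$. For the principal value, first remove the strip $|x-y|<\delta$. The truncated integrals converge uniformly to $u_x$, and the symmetrized kernel has no pole on the diagonal, so we may let $\delta\to0$. With $s=x/y$ and the positive finite measure $\mathrm d\mu=\frac2\pi v(x)v(y)x^{-\lambda}y^{-1}\dd x\dd y$ on $\{0<x<y\}$, the result is
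\begin{align*}
\dot Q_\lambda&=\int\Bigl[(a+1)\frac{1-s^{\lambda+1}}{1-s^2}-a\lambda(1+s^{\lambda+1})\frac{\artanh s}s\Bigr]\dd\mu,\\
u_x(0,t)\,Q_\lambda&=\int(1+s^{\lambda-1})\dd\mu .
\end{align*}
For the exponent $0$, use $(1+s)^{-1}\le(1+s^{-1})/4$. For the exponent $\lambda$ of Lemma~\ref{lem:kernel}, use \eqref{eq:kernel}. We obtain
\[
\frac{\dot Q_0}{Q_0}\le\frac{a+1}4u_x(0,t),\qquad
\frac{\dot Q_\lambda}{Q_\lambda}\le-(\lambda-1)\frac{a+1}4u_x(0,t).
\]
Thus $Q_\lambda Q_0^{\lambda-1}$ is nonincreasing, and it dominates $Q_1^\lambda$ by H\"older's inequality.
\end{proof}

\subsection{The strain along characteristics}

Applying $\Hi$ to \eqref{eq:model} gives
\begin{equation}\label{eq:strain}
(\partial_t+au\partial_x)u_x=\tfrac12(u_x^2-\omega^2)-aF,\qquad F=\Hi(u\omega_x)-u\Hi\omega_x .
\end{equation}
The force $F$ is nonnegative. To see this, translate the point under consideration to the origin, and put $d(y)=(u(y)-u(0))/y$. Since $\omega$ has compact support and mean zero, $u$ is bounded and $u'=O(y^{-2})$. Hence $d=O(|y|^{-1})$, $d'=O(y^{-2})$, and $\int d'=0$. Using $\omega=-\Hi u'=-\Hi(d+yd')$ and \eqref{eq:skew}, we find
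\[
\pi F(0)=-\int d\,\omega'=\int d'\omega=-\int d'\,\Hi d-\int d'\,\Hi(yd')=\int d\,\Hi d'\ge0,
\]
because $\Hi\partial_y$ has the symbol $|\xi|$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $T<\infty$, and let $R_0=\max\supp\omega_0$. Denote by $\sigma(t,\alpha)$ and $w(t,\alpha)$ the values of $u_x$ and $\omega$ along the characteristic of $au$ issuing from $\alpha\in[0,R_0]$. By \eqref{eq:strain},
\begin{equation}\label{eq:riccati}
w_t=\sigma w,\qquad \sigma_t=\tfrac12(\sigma^2-w^2)-aF\le\tfrac12\sigma^2 .
\end{equation}
In particular, once $\sigma$ is nonpositive it remains so.

We first claim that $\sigma(\cdot,\alpha)$ is bounded above on $[0,T)$ for each fixed $\alpha$. For $\alpha=0$ this is Proposition~\ref{prop:origin}. If $\alpha>0$ and $\omega_0(\alpha)=0$, then $\sigma(0,\alpha)\le0$. This follows from the definition of $\mathbb G$ when $\alpha<R_0$, and from \eqref{eq:half} when $\alpha=R_0$. If $\omega_0(\alpha)\ne0$, then $w$ never vanishes, and $E=(\sigma^2+w^2)/|w|$ satisfies $E_t=-2aF\sigma/|w|$. When $\sigma(t)>0$, we have $\sigma>0$ on $[0,t]$, and so $2\sigma(t)\le E(t)\le E(0)$. This proves the claim.

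These bounds are locally uniform in the label. Fix $\alpha$, choose $K>0$ with $\sigma(\cdot,\alpha)<K$, and choose $t_0\in[0,T)$ with $T-t_0\le1/K$. By continuity, $\sigma<K$ on $[0,t_0]$ for all labels near $\alpha$. For those labels, \eqref{eq:riccati} gives
\[
\sigma(t)\le\frac K{1-K(t-t_0)/2}\le2K\qquad(t_0\le t<T).
\]
Since $[0,R_0]$ is compact and $u_x$ is even, $u_x$ is bounded above on the support of $\omega$ for $t<T$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

Because the inequalities for $D$ in Lemma~\ref{lem:kernel} are strict, the same proof works with the thresholds $2$ and $1$ in Theorem~\ref{thm:global} replaced by slightly smaller numbers.

\begin{thebibliography}{99}
\bibitem{BKP} M. Bauer, B. Kolev, and S. C. Preston, Geometric investigations of a vorticity model equation, \emph{J. Differential Equations} 260 (2016), 478--516.
\bibitem{CC} A. Castro and D. C\'ordoba, Infinite energy solutions of the surface quasi-geostrophic equation, \emph{Adv. Math.} 225 (2010), 1820--1829.
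\bibitem{Chen21} J. Chen, On the slightly perturbed De Gregorio model on $S^1$, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 1843--1869.
\bibitem{ChenReg} J. Chen, On the regularity of the De Gregorio model for the 3D Euler equations, arXiv:2107.04777.
\bibitem{CHH} J. Chen, T. Y. Hou, and D. Huang, On the finite time blowup of the De Gregorio model for the 3D Euler equations, \emph{Comm. Pure Appl. Math.} 74 (2021), 1282--1350.
\bibitem{CLM} P. Constantin, P. D. Lax, and A. Majda, A simple one-dimensional model for the three-dimensional vorticity equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 715--724.
\bibitem{DG} S. De Gregorio, On a one-dimensional model for the three-dimensional vorticity equation, \emph{J. Stat. Phys.} 59 (1990), 1251--1263.
\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, On the effects of advection and vortex stretching, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1763--1817.
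\bibitem{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.
\bibitem{HQS} T. Y. Hou, X. Qin, and P. Song, Self-similar singularity and global regularity for the hyper-convective generalized Constantin--Lax--Majda equation, arXiv:2611.36100.
\bibitem{HQS2} T. Y. Hou, X. Qin, and P. Song, The periodic generalized Constantin--Lax--Majda equation II: Global regularity and singularity formation, arXiv:2611.36523.
\bibitem{HL} D. Huang and X. Li, Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model, arXiv:2611.37084.
\bibitem{HQWW} D. Huang, X. Qin, X. Wang, and D. Wei, Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2305.05895.
\bibitem{JSS} H. Jia, S. Stewart, and V. \v Sver\'ak, On the De Gregorio modification of the Constantin--Lax--Majda model, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 1269--1304.
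\bibitem{King} F. W. King, \emph{Hilbert Transforms}, Vol.~1, Cambridge University Press, 2009.
\bibitem{LLR} Z. Lei, J. Liu, and X. Ren, On the Constantin--Lax--Majda model with convection, \emph{Comm. Math. Phys.} 375 (2020), 765--783.
\bibitem{OSW} H. Okamoto, T. Sakajo, and M. Wunsch, On a generalization of the Constantin--Lax--Majda equation, \emph{Nonlinearity} 21 (2008), 2447--2461.
\bibitem{SV} L. Silvestre and V. Vicol, On a transport equation with nonlocal drift, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6159--6188.
\end{thebibliography}
\end{document}
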